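# Almost global stability and instability for quasi-linear perturbations of the Degasperis–Procesi equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the dispersive Degasperis–Procesi equation on a circle, with its Hamiltonian perturbed by an arbitrary smooth density $f(u)=O(u^5)$. The equation is quasi-linear and its dispersion law is asymptotically linear. We prove that, for every $r$ and every large $s$, solutions of size $\varepsilon$ in $H^s$ exist and stay of size $2\varepsilon$ for times $\varepsilon^{-r}$. On $\mathbb R/\mathbb Z$, and on almost every circle, this holds for all small data. On $\mathbb R/2\pi\mathbb Z$, where the equation is resonant, it holds outside an explicit set of data of probability $O(\varepsilon^{1/4})$. The exceptional set cannot be removed: for $f=\beta u^7$, some data of size $\varepsilon$ reach size one before time $\varepsilon^{-6}$.

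## 1. Introduction

The Degasperis–Procesi (DP) equation was found in [13] by an asymptotic integrability test. It has a Lax pair [12] and is a model for shallow water waves [11]. We study its Hamiltonian perturbations
$$u_t-u_{xxt}+u_{xxx}-4u_x-uu_{xxx}-3u_xu_{xx}+4uu_x=(4-\partial_{xx})\partial_xf'(u)\tag{1.1}$$
on a circle, where $f\in C^\infty(\mathbb R,\mathbb R)$ and $f(u)=O(u^5)$.

For $f=0$, Feola, Giuliani and Pasquali [15] constructed constants of motion which control the Sobolev norms near the origin. They deduced that small solutions are global and stable, and that the formal Birkhoff normal form is action-preserving at every order. Their motivation was the perturbed equation. For $f=O(u^9)$, Feola, Giuliani and Procesi [16] then obtained linearly stable quasi-periodic solutions of (1.1). These are special solutions, and the behaviour of a general small solution was left open. We determine how much of the stability proved in [15] survives the perturbation.

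Stability for times $\varepsilon^{-r}$, with $r$ arbitrary, is called *almost global*. It is known for many semilinear equations with external parameters [2], [1]. With parameters it is also known for quasi-linear Klein–Gordon equations [14] and for gravity-capillary water waves [6], [8]. For resonant equations, the initial actions can replace the parameters. This was done for NLS in [10], [4], for the generalized KdV and Benjamin–Ono equations in [5], and for the Kirchhoff equation in [19]. See also [17] for KdV near finite-gap tori, and [7] for the time $\varepsilon^{-3}$ for pure gravity waves. To our knowledge, no almost global result was known for (1.1) with $f\ne0$.

There are three difficulties.

1. On $\mathbb R/2\pi\mathbb Z$ the linear frequencies are rational, with nontrivial resonances already at order four.
2. The Birkhoff transformations lose a derivative. Unlike in [5], the dispersion does not recover it.
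3. The gaps between consecutive frequencies converge. Hence waves of frequency about $1/\varepsilon$ can resonate with the nonlinear motion of the low modes.

We treat low and high frequencies separately. The low modes are shown to follow a quasi-periodic motion. For the high modes we do not seek a complete normal form. At each scale we find a narrow window of frequencies free of resonances, and prove that almost no wave action crosses it.

### 1.1 Preliminaries

**Hamiltonian setting.** Fix $\varkappa>0$. Let $\mathbb T=\mathbb R/(2\pi/\varkappa)\mathbb Z$, $\Gamma=\varkappa\mathbb Z\setminus\{0\}$ and $\Gamma_+=\Gamma\cap(0,\infty)$. The symbol $\int$ denotes the mean over $\mathbb T$. The space $H^s$ consists of the real functions $u=\sum_{j\in\Gamma}u_je^{ijx}$ with
$$\|u\|_s^2=\sum|j|^{2s}|u_j|^2<\infty .$$
The *actions* are $I_j(u)=|u_j|^2$, $j\in\Gamma_+$. Equation (1.1) reads
$$\dot u_j=i\omega(j)F(u)_j,\qquad F(u)=u-\tfrac12u^2+f'(u),\qquad \omega(j)=j+\frac{3j}{1+j^2}.$$
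Its Hamiltonian and Poisson bracket are
$$H=\int \frac{u^2}2-\frac{u^3}6+f(u),\qquad \{P,Q\}=\sum_{j\in\Gamma}i\omega(j)\,\partial_{u_j}P\,\partial_{u_{-j}}Q .$$
We write $X_P$ for the vector field of $P$.

The equation is $u_t=F'(u)u_x+3\partial_x(1-\partial_{xx})^{-1}F(u)$. By the standard theory [18], it is locally well posed in $H^s$ for $s>3/2$. A solution persists, with any additional smoothness it has, while its $H^s$ norm stays bounded. By the symmetry $u(t,x)\mapsto u(-t,-x)$ it suffices to consider $t\ge0$.

**Birkhoff resonances.** For a finitely supported $\alpha\in\mathbb Z^{\Gamma_+}$, let $|\alpha|=\sum|\alpha_j|$ and let $\mu(\alpha)$ be the largest index in its support. Put
$$K(\alpha)=\sum_j j\alpha_j,\qquad \Delta(\alpha)=\sum_j(\omega(j)-j)\alpha_j .$$
We call $\alpha\neq0$ *resonant* if $\Delta(\alpha)=0$. We do not require $K(\alpha)=0$. Define
$$b(j,l)=\frac23\,\frac{(1+j^2)(1+l^2)(2+j^2+l^2)}{(3+j^2+l^2)^2-j^2l^2},\qquad b_{jl}=\begin{cases}b(j,l)&j\ne l,\\ \dfrac{2(1+j^2)^2}{9j^2}&j=l,\end{cases}$$
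and the linear forms
$$L_\alpha(I)=\sum_{l>0}L_{\alpha,l}I_l,\qquad L_{\alpha,l}=\sum_{j>0}\alpha_j\omega(j)b_{jl}-\tfrac23K(\alpha)(1+l^2).$$
Note that $|L_{\alpha,l}|\le C|\alpha|\mu(\alpha)l^2$.

**Definition 1.1.** The number $\varkappa$ is *admissible* if $\varkappa^{-2}\notin\{2,3,\dots\}$ and the following holds. For each $n$ there are $c,C>0$ such that every $P\in\mathbb Z[X]$ of degree at most $n$ and height $h$ satisfies $P(\varkappa)=0$ or $|P(\varkappa)|\ge ch^{-C}$.

The last property holds for algebraic numbers by Liouville's inequality. By theorems of Mahler it holds for almost every real number [20] and for $2\pi$ [21]. In particular the periods $2\pi$ and $1$ are both allowed.

### 1.2 Main results and applications

Given $D$ and $\tau$, let $\mathcal G_\varepsilon$ be the set of $u\in H^s$ with $\|u\|_s\le\varepsilon$ such that
$$|L_\alpha(I(u))|>\varepsilon^{9/4}\mu(\alpha)^{-\tau}\quad\text{for all resonant $\alpha$ with }|\alpha|\le D,\ \mu(\alpha)\le1/\varepsilon .$$
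It is open in the ball, and its definition involves only the actions.

**Theorem 1.2 (Almost global stability).** *Let $\varkappa$ be admissible and $f=O(u^5)$. For every integer $r\ge1$ there are $D,\tau,s_0$ with the following property. If $s\ge s_0$, $\varepsilon\le\varepsilon_0(r,s,f,\varkappa)$ and $u(0)\in\mathcal G_\varepsilon$, then the solution of (1.1) exists in $H^s$ for $|t|\le\varepsilon^{-r}$. On this interval*
$$\|u(t)\|_s\le2\varepsilon,\qquad \sum_j|j|^{s}\,\big||u_j(t)|^2-|u_j(0)|^2\big|\le\varepsilon^{11/5},$$
*and $u$ is $\varepsilon^r$-close in $H^4$ to a quasi-periodic function of time.*

With the constants $D,\tau$ given by the proof, we obtain the following.

**Corollary 1.3 (Size of the set of stable data).** *Let $\varkappa$ be admissible.*

*(i) If $\varkappa$ is transcendental, then $\mathcal G_\varepsilon$ is the whole ball. Thus on $\mathbb R/\mathbb Z$, and on almost every circle, Theorem 1.2 applies to all small data.*

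*(ii) Let $w$ be a random element of $H^s$. Assume that each $w_l$, $l>0$, has a bounded conditional density given the other coefficients of positive index, as for independent nondegenerate Gaussians. Then*
$$\mathbb P\big(\|w\|_s\le1,\ \varepsilon w\notin\mathcal G_\varepsilon\big)\le C\varepsilon^{1/4}.$$
*If $w$ is almost surely smooth, then almost surely the lifespan of the datum $\varepsilon w$ grows faster than every power of $1/\varepsilon$ as $\varepsilon\to0$.*

**Theorem 1.4 (Instability).** *Let $\varkappa=1$ and $f=\beta u^7+O(u^8)$ with $\beta\ne0$. For every sufficiently large integer $s$ and every sufficiently small $\varepsilon$, there is a smooth solution of (1.1) such that*
$$\|u(0)\|_s\le\varepsilon,\qquad \|u(t)\|_s>1\quad\text{for some }0<t\le\varepsilon^{-6}.$$

Some comments are in order.

- The bound $\|u(t)\|_s\le2\varepsilon$ involves no loss of derivatives.
- By Theorem 1.4, arbitrarily small perturbations destroy the Lyapunov stability proved in [15]. We do not claim that the unstable solutions blow up.
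- The order five is natural. For $\varkappa=1$, a term $u^4$ would put the resonant monomial $u_1u_3\bar u_2^2$ in the normal form.
- Several ideas come from earlier work. The vanishing of the resonant coefficients is the argument of [15], and the coefficients $b_{jl}$ are those of the twist matrix of [16]. Freezing the frequencies at the initial actions goes back to Bourgain [10]. Modulating all frequencies by a few low actions is used in [4]. Section 4 is in the spirit of the operator normal forms of [3]. Growth of norms through a resonant transport field was obtained by Maspero and Murgante [9] for a fractional NLS, at the first nonlinear order. Here that order is trivial, and the resonance appears at order five.

**Notation.** We write $X\lesssim Y$ if $|X|\le C'Y$, with $C'$ independent of $\varepsilon$ but possibly depending on $s$. We write $X\prec Y$, or $X=\mathcal O(Y)$, if
$$|X|\le C'\varepsilon^{-C/s}Y,\qquad\text{with $C$ depending only on $r$ and $\varkappa$}.$$
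We always choose $s$ large after the finitely many constants $C$, and then $\varepsilon$ small. So $X\prec\varepsilon^a$ implies $|X|\le\varepsilon^{a-1/100}$.

**Plan of the paper.** Section 2 studies the resonances. Sections 3 and 4 treat the low and the high frequencies. Theorem 1.2 and Corollary 1.3 are proved in Section 5, and Theorem 1.4 in Section 6.

## 2. Birkhoff resonances

### 2.1 The normal form of order four

Let $H_d$ be the homogeneous Taylor components of $H$, so that $H_2=\sum I_j$, $H_3=-\frac16\int u^3$ and $H_4=0$. As in [15], we compute with formal translation invariant polynomials. Each coefficient of a Poisson bracket is then a finite sum.

For $j,k,j+k\in\Gamma$,
$$\omega(j)+\omega(k)-\omega(j+k)=\frac{3jk(j+k)(3+j^2+jk+k^2)}{(1+j^2)(1+k^2)(1+(j+k)^2)}\ne0 .\tag{2.1}$$
Hence there is a cubic $\chi_3$ with $\{\chi_3,H_2\}=-H_3$. Set
$$g(j,k)=\frac{\omega(j+k)}{\omega(j)+\omega(k)-\omega(j+k)},\qquad g(j,-j)=0.$$
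From (2.1) one finds
$$g(j,l)+g(j,-l)=b(j,l)\quad(0<j\neq l),\qquad g(j,j)=2b_{jj}.\tag{2.2}$$

**Lemma 2.1.** *The part of $G=\frac12\{\chi_3,H_3\}$ which commutes with $H_2$ is $Z_4=\frac12\sum_{j,l>0}b_{jl}I_jI_l$.*

*Proof.* Computing the bracket gives
$$G=\frac18\sum_{j_1+\dots+j_4=0}g(j_1,j_2)\,u_{j_1}u_{j_2}u_{j_3}u_{j_4}.$$
By (2.2), the products of actions in $G$ add up to $Z_4$.

When $f=0$, the function $\rho=(1-u+u_{xx})^{1/3}$ satisfies
$$\rho_t=((1-u)\rho)_x .\tag{2.3}$$
So $M=\int\rho$ commutes with $H_2+H_3$. Its quadratic part is $M_2=-\frac19\sum(1+j^2)^2|u_j|^2$.

The map $e^{\{\chi_3,\cdot\}}$ sends these two series to $H_2+G+\dots$ and $1+M_2+M_3'+M_4'+\dots$, which still commute. At order three, (2.1) gives $M_3'=0$. At order four,
$$\{M_4',H_2\}+\{M_2,G\}=0 .$$
Hence a monomial of $G$ with $\sum\omega(j_i)=0$ has coefficient zero unless $\sum\omega(j_i)(1+j_i^2)^2=0$. Since $\sum j_i=0$, Newton's identities give
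$$\sum_i\omega(j_i)(1+j_i^2)^2=\sum_i(j_i^5+5j_i^3)=-\tfrac52(j_1+j_2)(j_1+j_3)(j_2+j_3)\Big(6+\sum_i j_i^2\Big).$$
This vanishes only for products of two actions. ∎

### 2.2 Modulation of the frequencies

**Lemma 2.2.** *(i) If $\alpha\ne0$ is a real vector supported on at most $n$ indices, then $L_{\alpha,l}\neq0$ for some $l\le(3n+1)\varkappa$.*

*(ii) Let $\varkappa$ be admissible. For each $D$ there is $\tau_0$ such that, for integer $\alpha$ with $0<|\alpha|\le D$,*
$$\max_{l\le(3D+1)\varkappa}|L_{\alpha,l}|\gtrsim\mu(\alpha)^{-\tau_0},\qquad\text{and either }\ \Delta(\alpha)=0\ \text{ or }\ |\Delta(\alpha)|\gtrsim\mu(\alpha)^{-\tau_0}.$$

*(iii) If $\varkappa$ is transcendental, no $\alpha$ is resonant.*

*Proof.* For $l$ outside the support of $\alpha$ we have $L_{\alpha,l}=\frac23(1+l^2)Q(l^2)$, where
$$Q(X)=\sum_j\alpha_j\omega(j)(1+j^2)\frac{X+2+j^2}{X^2+(6+j^2)X+(3+j^2)^2}-K(\alpha).$$
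The $j$-th fraction has two non-real poles, of modulus $3+j^2$. These poles cannot cancel, so $Q\not\equiv0$. Therefore $Q$ has at most $2n$ zeros, which proves (i).

Each number in (ii) is a quotient of integer polynomials in $\varkappa$, of bounded degree and of height $\lesssim\mu(\alpha)^C$. So (ii) follows from (i) and Definition 1.1. Finally, (iii) holds because the rational functions $n/(1+n^2X)$, $n\ge1$, are linearly independent. ∎

## 3. The low frequencies

### 3.1 Truncated Lie series

The following scheme is used twice. Consider a Lie algebra whose elements have a subadditive size $|\cdot|$, with
$$|[X,Y]|\prec\varpi|X||Y|.$$
Call $\chi$ *small* if $\varpi|\chi|\prec\varepsilon^{1/4}$. Fix $n$ and put $E_\chi=\sum_{k\le n}\mathrm{ad}_\chi^k/k!$. For a bounded number of small generators, let
$$T=E_{\chi_m}\cdots E_{\chi_1},\qquad T'=E_{-\chi_1}\cdots E_{-\chi_m}.$$
Then
$$|TX-X|\prec\varepsilon^{1/4}|X|,\qquad |T'TX-X|\prec\varepsilon^{n/4}|X|,\qquad |T[X,Y]-[TX,TY]|\prec\varepsilon^{n/4}\varpi|X||Y|,\tag{3.1}$$
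and the same holds with $T$ and $T'$ exchanged. Indeed, the last two expressions vanish for full exponential series, so each of their terms contains more than $n$ factors $\mathrm{ad}_\chi$. In a Poisson algebra with $|XY|\prec|X||Y|$, the same argument gives
$$|T(XY)-TX\,TY|\prec\varepsilon^{n/4}|X||Y|.\tag{3.2}$$

**Lemma 3.1.** *Let $h$ be an element and $\Pi$ a linear projection with $|\Pi P|\prec|P|$. Assume that for each $P$ there is $\chi$ with*
$$[\chi,h]=\Pi P-P,\qquad|\chi|\prec\varepsilon^{-9/4}|P|.$$
*If $\varpi|P|\prec\varepsilon^{5/2}$, there are small $\chi_1,\dots,\chi_n$ such that*
$$E_{\chi_n}\cdots E_{\chi_1}(h+P)=h+Z+P',\qquad Z=\Pi Z,\quad\varpi|Z|\prec\varepsilon^{5/2},\quad\varpi|P'|\prec\varepsilon^{5/2+n/4}.$$

*Proof.* Suppose that after $k$ steps we have $h+Z+P_k$ with $\varpi|P_k|\prec\varepsilon^{5/2+k/4}$. The generator $\chi$ associated with $P_k$ satisfies $\varpi|\chi|\prec\varepsilon^{(k+1)/4}$. Add $\Pi P_k$ to $Z$. The new remainder consists of iterated brackets of $\chi$ with $Z+P_k$ and with $\Pi P_k-P_k$, so it has the required size. ∎

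In both applications the elements are finite sums of bounded degree. The degrees met in the proof are bounded in terms of $n$ and the initial degrees, and the assumption is needed only for these.

### 3.2 Approximation by a quasi-periodic motion

Let $R\ge3r+5$ be an integer depending only on $r$, and let $N=\varepsilon^{-R/s}$. Thus $N\prec1$ and $N^{-s}=\varepsilon^R$. Given $u(0)$, put
$$I^0=I(u(0)),\qquad c_0=\tfrac23\sum_{0<l\le N}(1+l^2)I^0_l,\qquad \Omega^0_\alpha=\Delta(\alpha)+L_\alpha(I^0).$$
Multi-indices are now supported in $(0,N]$. The number of those of bounded length is $\prec1$.

**Proposition 3.2.** *There is $D_0=D_0(R)$ with the following property. Let $u$ solve (1.1) on $[0,t_*]$, $t_*\le\varepsilon^{-r}$, with $\|u(0)\|_s\le\varepsilon$ and $\|u(t)\|_s\le1$. Assume that*
$$|\Omega^0_\alpha|\succ\varepsilon^{9/4}\quad\text{for }0<|\alpha|\le D_0,\ K(\alpha)=0 .\tag{3.3}$$
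*Then there are real frequencies $\nu=(\nu_j)_{0<j\le N}$ and a real trigonometric polynomial*
$$V(\theta,x)=\sum_{0<|k|\le N}V_k(\theta)e^{ikx}=\sum_{|\alpha|\le D_0}V_\alpha e^{i(\alpha\cdot\theta+K(\alpha)x)},$$
*both depending continuously on $u(0)$, such that:*

*(i) $\|u(t)-V(\nu t)\|_4\prec\varepsilon^{r+2}$ on $[0,t_*]$.*

*(ii) For $k>0$ and all $\theta$,*
$$V_k=u_k(0)e^{i\theta_k}+\mathcal O(\varepsilon^{5/4}),\qquad|V_k|^2=I_k^0+\mathcal O(\varepsilon^{11/4}),$$
$$\nu\cdot\partial_\theta V_k=i\omega(k)\Big(V_k-\tfrac12\sum_jV_jV_{k-j}\Big)+\mathcal O(\varepsilon^3).$$

*(iii) For $\alpha$ of bounded length, $\Omega_\alpha:=\alpha\cdot\nu-(1+c_0)K(\alpha)=\Omega_\alpha^0+\mathcal O(\varepsilon^{5/2})$.*

*(iv) If moreover $\|u(t)\|_s\le2\varepsilon$ on $[0,t_*]$, then*
$$\sum_{|j|\le N^{1/4}}|j|^{2s}\big||u_j(t)|^2-|u_j(0)|^2\big|\prec\varepsilon^{9/4}.$$

*Proof.* **Step 1: truncation.** Let $z$ be the projection of $u$ on the modes $|j|\le N$. Denote by $P^N$ the restriction of a polynomial $P$ to these modes. Set
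$$\mathsf H=\sum_{d=2}^RH_d^N+Q,\qquad Q=G^N-\tfrac12\{\chi_3^N,H_3^N\}.$$
The quartic $Q$ comes from the terms of $G$ with $|j_1+j_2|>N$. Its coefficients are $\prec1$, and each monomial has two factors with index larger than $N/2$ in modulus. Since $\|u\|_s\le1$, we get $X_Q(z)\prec N^{-s}$. Also $\|F(u)-F(z)\|_{L^2}\lesssim N^{-s}$. Hence, as long as $|z_j|\lesssim\varepsilon$,
$$\dot z=X_{\mathsf H}(z)+\mathcal O(\varepsilon^R).\tag{3.4}$$

**Step 2: a norm on polynomials.** Put $y_j=z_jz_{-j}-I_j^0$ and
$$z^\alpha=\prod_{\alpha_j>0}z_j^{\alpha_j}\prod_{\alpha_j<0}z_{-j}^{-\alpha_j}.$$
The products $z^\alpha y^\gamma$ form a basis of the polynomials in $z$. Define
$$\Big|\sum P_{\alpha\gamma}z^\alpha y^\gamma\Big|=\sum|P_{\alpha\gamma}|\,\varepsilon^{|\alpha|+5|\gamma|/2}.$$
For bounded degrees we have $|PP'|\lesssim|P||P'|$, because $I_j^0\lesssim\varepsilon^2$. Moreover $\{y_j,y_l\}=0$ and $\{z^\alpha,y_j\}=i\omega(j)\alpha_jz^\alpha$. So Section 3.1 applies with $\varpi=\varepsilon^{-5/2}$. A homogeneous polynomial of degree $d$ with coefficients $\prec1$ has norm $\prec\varepsilon^d$.

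Let $\mathcal U_m$ be the set of real $z$ with $|y_j|\le m\varepsilon^{5/2}$ for all $j$. On $\mathcal U_m$, with $m$ bounded,
$$|z_j|\lesssim\varepsilon,\qquad P(z)\lesssim|P|,\qquad\partial_{z_j}P(z)\lesssim\varepsilon^{-3/2}|P| .$$

**Step 3: normal form.** Take $n=4R+20$. The map $E_{\chi_3^N}$ removes the cubic part of $\mathsf H$. By the choice of $Q$, it produces the quartic part $G^N$. By Lemmas 2.1 and 2.2(ii), a quartic generator with coefficients $\prec1$ reduces this to $Z_4^N$. Both generators are small. The Hamiltonian is now
$$H_2^N+Z_4^N+\mathcal O(\varepsilon^5)=\mathrm{const}+h+P,\qquad h=\sum_{0<j\le N}\Big(1+\sum_{0<l\le N}b_{jl}I^0_l\Big)y_j,\qquad|P|\prec\varepsilon^5 .$$
Here $P$ includes the part of $Z_4^N$ which is quadratic in $y$.

Let $\nu^0_j=\omega(j)\partial_{y_j}h$. Then $\{z^\alpha y^\gamma,h\}=i(\alpha\cdot\nu^0)z^\alpha y^\gamma$, and
$$\alpha\cdot\nu^0-(1+c_0)K(\alpha)=\Omega^0_\alpha+\mathcal O(\varepsilon^R).\tag{3.5}$$
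By (3.3), Lemma 3.1 applies to real translation invariant polynomials, with $\Pi$ the projection on the terms with $\alpha=0$. Let $T,T'$ be formed with all the generators used. We obtain
$$|T\mathsf H-Z|\prec\varepsilon^{n/4},\qquad Z=Z(y)\ \text{real},\qquad|Z-\mathrm{const}-h|\prec\varepsilon^5 .$$
In particular $\omega(j)\partial_{y_j}Z=\nu_j^0+\mathcal O(\varepsilon^{5/2})$ and $\partial_y^2Z\prec1$ on $\mathcal U_m$. We let $D_0$ bound all the degrees occurring in this proof.

**Step 4: the change of variables.** Define polynomial maps by $\Phi(z)_j=(Tz_j)(z)$ and $\Psi(z)_j=(T'z_j)(z)$. By (3.1) and (3.2), on $\mathcal U_m$,
$$\Phi(z)_j-z_j\prec\varepsilon^{5/4},\qquad y_j(\Phi(z))-y_j(z)\prec\varepsilon^{11/4},\qquad d\Phi\prec\varepsilon^{-1/2}.\tag{3.6}$$
Applying (3.2) to the basis elements gives
$$(TP)(z)=P(\Phi(z))+\mathcal O(\varepsilon^{n/4-1/2}|P|).$$
The same statements hold for $\Psi$ and $T'$. Up to $\mathcal O(\varepsilon^R)$ we have $T'Tz_j=z_j$, $\{Tz_j,Z\}=T\{z_j,\mathsf H\}$ and $\{T'z_j,\mathsf H\}=T'\{z_j,Z\}$. Therefore, up to $\mathcal O(\varepsilon^R)$ on $\mathcal U_m$,
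$$\Phi\circ\Psi=\mathrm{id},\qquad d\Phi\,X_Z=X_{\mathsf H}\circ\Phi,\qquad d\Psi\,X_{\mathsf H}=X_Z\circ\Psi .\tag{3.7}$$

By translation invariance, $Tz_j$ and $T'z_j$ contain only monomials with $K(\alpha)=j$. Each of these has a factor $z_k$ with $|k|\ge|j|/D_0$. Estimating that factor by $|k|^{-s}\|z\|_s$, we find
$$\|\Psi(z)-z\|_s\prec\varepsilon^{1/4}\|z\|_s .\tag{3.8}$$

**Step 5: the dynamics.** At time zero $y=0$. While $z(t)\in\mathcal U_1$, equations (3.4) and (3.7) show that $\zeta=\Psi(z)$ satisfies
$$\dot\zeta_j=i\omega(j)\,\partial_{y_j}Z(y(\zeta))\,\zeta_j+\mathcal O(\varepsilon^{R-1}),\qquad j>0 .$$
Since $Z$ is real,
$$|\zeta_j(t)|^2-|\zeta_j(0)|^2\prec\varepsilon^{R-r}.\tag{3.9}$$
With (3.6) this gives $y_j(z(t))\prec\varepsilon^{11/4}$. Thus $z(t)$ stays in $\mathcal U_1$ up to time $t_*$.

Define
$$\nu_j=\omega(j)\partial_{y_j}Z(y(\zeta(0))),\qquad V(\theta)=\Phi\big((e^{i\theta_j}\zeta_j(0))_j\big),\qquad\theta_{-j}=-\theta_j .$$
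By (3.9), $\zeta_j(t)=e^{i\nu_jt}\zeta_j(0)+\mathcal O(\varepsilon^{R-2r})$. Hence $z(t)=V(\nu t)+\mathcal O(\varepsilon^{R-2r-1})$. Together with $\|u-z\|_4\prec\varepsilon^R$, this proves (i).

Item (ii) follows from (3.6) and the second identity in (3.7). Item (iii) follows from (3.5). For (iv), use (3.8) at times $0$ and $t$, and then (3.9) with $|j|^{2s}\le\varepsilon^{-R/2}$. Every step of the construction is continuous in $u(0)$, since the divisors do not vanish. ∎

## 4. The high frequencies

In this section $R=3r+5$. The solution $u$ is as in Proposition 3.2, with $\|u(t)\|_s\le2\varepsilon$ on $[0,t_*]$. Let $D_1=D_1(r)\ge D_0$ bound the length of all multi-indices in the finite construction below. We assume that
$$|\Omega_\alpha|\succ\varepsilon^{9/4}\quad\text{for all }0<|\alpha|\le D_1 .\tag{4.1}$$
Put $\Xi_0=N^{D_1+3}$ and $q=(5/4)^{1/(2s+1)}$. The *wave action above the frequency $\Xi$* is
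$$\mathcal N(t,\Xi)=\sum_{j\ge\Xi}|\psi_j(t)|^2,\qquad\psi_j=\omega(j)^{-1/2}u_j\quad(j\in\Gamma_+).$$

**Proposition 4.1.** *For all $\Xi\ge\Xi_0$ and $t\le t_*$,*
$$\mathcal N(t,q\Xi)\le(1+\varepsilon^{1/5})\mathcal N(0,\Xi)+\varepsilon^{1/5}\mathcal N(t,\Xi)+\varepsilon^{r+1}\int_0^t\mathcal N(t',\Xi/2)\,dt'+C\varepsilon^{2-r}\,\Xi^{1-7s/3}.$$

We fix $\Xi$. All the estimates below are uniform in $\Xi\ge\Xi_0$.

### 4.1 Reduction to a linear equation

For a real function $a(x)$, let $\mathcal H[a]$ be the Hermitian matrix with entries $\sqrt{\omega(j)\omega(j')}\,a_{j-j'}$, where $j,j'\in\Gamma_+$. Equivalently,
$$\mathcal H[a]=\sum_ka_ke^{ikx}\sigma_k(D_x),\qquad\sigma_k(\xi)=\sqrt{\omega(\xi)\omega(\xi+k)},$$
where $\sigma(D_x)$ is the Fourier multiplier with symbol $\sigma(\xi)$.

**Lemma 4.2.** *Let $a$ be the projection of $F'(u)$ on the frequencies $|k|\le\Xi^{2/3}$. Then, for $j\ge\Xi$,*
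$$\dot\psi_j=i(\mathcal H[a]\psi)_j+i\sqrt{\omega(j)}\,\varrho_j,\qquad\|\varrho\|_{\ell^2}\lesssim\varepsilon\,\Xi^{1-4s/3}.$$

*Proof.* Split $u=u_<+u_>$ at the frequency $\Xi^{2/3}$. Then
$$\|u_>\|_{L^2}+\|F'(u)-a\|_{L^2}\lesssim\varepsilon\,\Xi^{-2s/3},\qquad\|u_>\|_{L^\infty}\lesssim\varepsilon\,\Xi^{1-2s/3}.$$
By Taylor's formula, $F(u)-F(u_<)-au_>$ satisfies the stated bound in $L^2$. The function $au_<$ has no frequency above $\Xi$. Finally, the Moser estimate gives $\|F(u_<)\|_{2s}\lesssim\|u_<\|_{2s}\lesssim\varepsilon\,\Xi^{2s/3}$. So the part of $F(u_<)$ above $\Xi$ is $\lesssim\varepsilon\,\Xi^{-4s/3}$ in $L^2$. ∎

Let $a^0(\theta,x)$ be the Taylor polynomial of $F'$ of degree $R$, evaluated at $V(\theta,x)$. Its spatial frequencies are at most $RN\le\Xi^{2/3}$. By Proposition 3.2(i),
$$a^0=1-V+\mathcal O(\varepsilon^3),\qquad\sum_k(1+|k|)\,\big|(a(t)-a^0(\nu t))_k\big|\prec\varepsilon^{r+2}.\tag{4.2}$$

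### 4.2 A window without resonances

The corrected dispersion law will turn out to be
$$d(\xi)=\omega(\xi)\Big(1+\sum_{0<l\le N}b(\xi,l)I^0_l\Big).$$
Write $d(\xi)=(1+c_0)\xi+e(\xi)$. For complex $|\xi|\ge CN$ we have
$$b(\xi,l)=\tfrac23(1+l^2)+O\big((1+l^2)^2|\xi|^{-2}\big).$$
So $e$ is holomorphic there, and $e(\xi)=3\xi^{-1}(1+O(\varepsilon^2+|\xi|^{-2}))$. The relevant divisors are
$$\delta_\alpha(\xi)=\alpha\cdot\nu+d(\xi)-d(\xi+K),\qquad K=K(\alpha).$$
By Cauchy's estimates, for $\xi\in[\Xi,q\Xi]$ and $m\ge1$,
$$\delta_\alpha(\xi)=\Omega_\alpha+3K\xi^{-2}\big(1+O(\varepsilon^2+N/\Xi)\big),\qquad\partial_\xi^m\delta_\alpha\lesssim|K|\,\Xi^{-2-m}.\tag{4.3}$$

**Lemma 4.3.** *Let $W=\Xi N^{-D_1-1}$. There is an interval $\mathcal W=[\xi_0-W,\xi_0+W]\subset[\Xi,q\Xi]$ on which*
$$\partial_\xi^m(1/\delta_\alpha)\prec\varepsilon^{-9/4}\,\Xi^{-m}\qquad(0<|\alpha|\le D_1,\ m\ge0).$$

*Proof.* When $K\Omega_\alpha<0$, put $\xi_\alpha=(-3K/\Omega_\alpha)^{1/2}$. There are $\lesssim N^{D_1}$ such points. Choose $\xi_0$ so that $[\xi_0-2W,\xi_0+2W]$ lies in $[\Xi,q\Xi]$ and contains none of them. For $\xi\in\mathcal W$, the quotient
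$$\frac{|\Omega_\alpha+3K\xi^{-2}|}{|\Omega_\alpha|+3|K|\xi^{-2}}$$
equals either $1$ or $|\xi^2-\xi_\alpha^2|/(\xi^2+\xi_\alpha^2)$. In both cases it is $\gtrsim W/\Xi$. Since $\varepsilon^2+N/\Xi=o(W/\Xi)$, formula (4.3) gives
$$|\delta_\alpha|\gtrsim N^{-D_1-1}\big(|\Omega_\alpha|+|K|\,\Xi^{-2}\big).$$
The claim follows from (4.1) and the derivative bounds in (4.3). ∎

### 4.3 Normal form in the window

We consider operators
$$B=\sum_\alpha e^{i\alpha\cdot\theta}e^{iK(\alpha)x}B_\alpha(D_x),\qquad\theta=\nu t,$$
with $|\alpha|$ bounded. We write $|B|\prec p$ if $\partial_\xi^mB_\alpha\prec p\,\Xi^{-m}$ on $\mathcal W$ for each $m$. Only a number of derivatives depending on $r$ will be used.

The commutator $[e^{ikx}B(D_x),e^{ik'x}B'(D_x)]$ is $e^{i(k+k')x}$ times the multiplier with symbol
$$\big(B(\xi+k')-B(\xi)\big)B'(\xi)-\big(B'(\xi+k)-B'(\xi)\big)B(\xi).\tag{4.4}$$
So Section 3.1 applies with $\varpi=\Xi^{-1}$. We adjoin to this algebra the operator $i\partial_t=i\nu\cdot\partial_\theta$, and give it size $\Xi$. Each commutator shrinks $\mathcal W$ by $O(N)$. This is harmless because $W\ge N^2$.

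**Lemma 4.4.** *Let $\mathcal K=i\partial_t+\mathcal H[a^0]$ and $n=4r+8$. There are small generators such that*
$$T\mathcal K=i\partial_t+\tilde d(D_x)+P',\qquad|P'|\prec\Xi\,\varepsilon^{r+2},$$
*where $\tilde d$ does not depend on $t$.*

*Proof.* By (4.2), $\mathcal K=\mathcal K_0+A+\mathcal O(\Xi\varepsilon^3)$, with
$$\mathcal K_0=i\partial_t+\omega(D_x),\qquad A=-\sum_kV_ke^{ikx}\sigma_k(D_x).$$
Set
$$S_1=\sum_kV_ke^{ikx}s_k(D_x),\qquad s_k(\xi)=\frac{\sigma_k(\xi)}{\omega(\xi)+\omega(k)-\omega(\xi+k)}.$$
The denominator is $3k/(1+k^2)+O(N\Xi^{-2})$, so $|S_1|\prec\Xi\varepsilon$. By Proposition 3.2(ii),
$$[S_1,\mathcal K_0]=-A+A'+\mathcal O(\Xi\varepsilon^3),\qquad A'=-\tfrac12\sum_{k\ne0}\sum_j\omega(k)V_jV_{k-j}\,e^{ikx}s_k(D_x).$$
Therefore
$$E_{S_1}\mathcal K=\mathcal K_0+A'+\tfrac12[S_1,A]+\mathcal O(\Xi\varepsilon^3).$$
By (4.4) and (2.2), the commutator $[e^{ikx}s_k(D_x),e^{-ikx}\sigma_{-k}(D_x)]$ is the multiplier with symbol
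$$s_k(\xi-k)\sigma_{-k}(\xi)-s_k(\xi)\sigma_k(\xi)=-\omega(\xi)\big(g(\xi,-k)+g(\xi,k)\big)=-\omega(\xi)\,b(\xi,k).$$
Using $|V_l|^2=I_l^0+\mathcal O(\varepsilon^{11/4})$, we obtain
$$E_{S_1}\mathcal K=i\partial_t+d(D_x)+\sum_{k+l\ne0}V_kV_l\,e^{i(k+l)x}p_{kl}(D_x)+\mathcal O(\Xi\varepsilon^{11/4}),\qquad|p_{kl}|\prec\Xi .$$

The divisors for the remaining quadratic terms are
$$\omega(\xi)+\omega(k)+\omega(l)-\omega(\xi+k+l)=\frac{3(k+l)(1+kl)}{(1+k^2)(1+l^2)}+O(N\Xi^{-2}).$$
Since $\varkappa^{-2}\notin\{2,3,\dots\}$, we have $|1+kl|\gtrsim1$ when $k+l\ne0$. So these divisors are $\gtrsim N^{-4}$ in modulus. Dividing $-p_{kl}$ by them gives a generator $S_2$ with $|S_2|\prec\Xi\varepsilon^2$ and
$$E_{S_2}E_{S_1}\mathcal K=h+P,\qquad h=i\partial_t+d(D_x),\qquad|P|\prec\Xi\,\varepsilon^{11/4}.$$
The map $B\mapsto[B,h]$ multiplies $B_\alpha$ by $\delta_\alpha$. By Lemma 4.3 we may apply Lemma 3.1, with $\Pi$ the projection on $\alpha=0$. This proves the lemma. ∎

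### 4.4 Proof of Proposition 4.1

Choose a smooth function $0\le\lambda\le1$, equal to $0$ for $\xi\le\xi_0-W/4$ and to $1$ for $\xi\ge\xi_0+W/4$, with $\partial^m\lambda\lesssim W^{-m}$. Define
$$\Lambda(t)=T'\lambda(D_x).$$
Every term of $\Lambda-\lambda(D_x)$ is an iterated commutator with $\lambda(D_x)$. Its symbol is therefore supported in $|\xi-\xi_0|\le W/2$, and we extend it by zero. Thus $\Lambda-\lambda(D_x)$ is a matrix supported in $[\Xi,q\Xi]^2$, of norm $\prec\varepsilon^{1/4}$ on $\ell^2(\Gamma_+)$.

The symbol of $[\mathcal K,\Lambda]$ is supported in the same way. Since $\lambda(D_x)$ commutes with $i\partial_t+\tilde d(D_x)$, Lemma 4.4 and (3.1) give
$$[\mathcal K,\Lambda]=T'[P',\lambda(D_x)]+\mathcal O(\varepsilon^{r+2})=\mathcal O(\varepsilon^{r+2}).$$

For $|k|\le\Xi^{2/3}$ and $\xi\in[\Xi/2,2\Xi]$ we have $\sigma_k\lesssim\Xi$ and $\sigma_k'\lesssim1$. By (4.4), the commutator $[e^{ikx}\sigma_k(D_x),\Lambda]$ has norm $\prec1+|k|$ and is supported in $[\Xi/2,2\Xi]^2$. With (4.2), it follows that
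$$\partial_t\Lambda-i[\mathcal H[a],\Lambda]$$
is supported in $[\Xi/2,2\Xi]^2$ and has norm $\prec\varepsilon^{r+2}$.

The vectors $\Lambda\psi$ and $\Lambda^*\psi$ are supported in $j\ge\Xi$. The matrix $\mathcal H[a]$ is Hermitian. So Lemma 4.2 yields
$$\Big|\frac d{dt}\langle\Lambda\psi,\psi\rangle\Big|\le\varepsilon^{r+1}\mathcal N(t,\Xi/2)+C\Big(\sum_{j\ge\Xi}|u_j|^2\Big)^{1/2}\|\varrho\|_{\ell^2}.$$
The last term is $\lesssim\varepsilon^2\,\Xi^{1-7s/3}$. Finally,
$$\mathcal N(t,q\Xi)-\varepsilon^{1/5}\mathcal N(t,\Xi)\le\mathrm{Re}\langle\Lambda\psi,\psi\rangle\le(1+\varepsilon^{1/5})\mathcal N(t,\Xi).$$
Integration in time completes the proof. ∎

## 5. Almost global existence near the origin

**Proof of Theorem 1.2.** We choose the constants in the following order.

1. Take $R=3r+5$ and $D_1$ as in Section 4, and set $R'=4R(D_1+4)$.
2. Take $D=\max(D_1,D_0(R'))$ and $\tau=\tau_0+D+2$, with $\tau_0$ from Lemma 2.2.
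3. Take $s$ large, and then $\varepsilon$ small.

Let $u(0)\in\mathcal G_\varepsilon$, $0<|\alpha|\le D$ and $\mu(\alpha)\le\varepsilon^{-R'/s}$. If $\alpha$ is resonant, then $|\Omega^0_\alpha|\succ\varepsilon^{9/4}$ by the definition of $\mathcal G_\varepsilon$. Otherwise $|\Delta(\alpha)|\succ1$ while $L_\alpha(I^0)\prec\varepsilon^2$. So (3.3) holds for both $R$ and $R'$, and (4.1) follows from Proposition 3.2(iii).

Suppose that $\|u(t)\|_s\le2\varepsilon$ on $[0,t_*]$, where $t_*\le\varepsilon^{-r}$. For $p\in\{\frac12,1,q\}$,
$$2(2s+1)\int_{\Xi_0}^\infty\Xi^{2s}\mathcal N(t,p\Xi)\,d\Xi=\sum_{|j|\ge p\Xi_0}\Big(\frac{|j|^{2s+1}}{p^{2s+1}}-\Xi_0^{2s+1}\Big)\frac{|u_j(t)|^2}{\omega(|j|)}.$$
This is at most $p^{-2s-1}\|u(t)\|_s^2$. For $p=q$, it is at least $\frac23\sum_{|j|\ge3\Xi_0}|j|^{2s}|u_j(t)|^2$.

Multiply the inequality of Proposition 4.1 by $2(2s+1)\Xi^{2s}$ and integrate over $\Xi\ge\Xi_0$. The last term contributes $\lesssim\varepsilon^{2-r}\Xi_0^{2-s/3}=o(\varepsilon^2)$. We obtain
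$$\sum_{|j|\ge3\Xi_0}|j|^{2s}|u_j(t)|^2\le\big(\tfrac32+o(1)\big)\varepsilon^2 .\tag{5.1}$$

Now apply Proposition 3.2(iv) with $R'$ in place of $R$. Since $(\varepsilon^{-R'/s})^{1/4}=N\Xi_0\ge3\Xi_0$,
$$\sum_{|j|\le3\Xi_0}|j|^{2s}\big||u_j(t)|^2-|u_j(0)|^2\big|\prec\varepsilon^{9/4}.\tag{5.2}$$
Hence $\|u(t)\|_s^2\le3\varepsilon^2$ on $[0,t_*]$. This improves the assumed bound. By continuity and the local theory, the solution exists and satisfies $\|u(t)\|_s\le2\varepsilon$ up to time $\varepsilon^{-r}$.

The estimate on the actions follows from (5.2) and from $\sum_{|j|\ge3\Xi_0}|j|^s|u_j|^2\lesssim\varepsilon^2\,\Xi_0^{-s}$. The last statement is Proposition 3.2(i). ∎

**Proof of Corollary 1.3.** Item (i) is Lemma 2.2(iii).

For (ii), each $I_l(w)$ has a bounded conditional density. By Lemma 2.2(ii),
$$\mathbb P\big(|L_\alpha(I(w))|\le\gamma\mu(\alpha)^{-\tau}\big)\lesssim\gamma\,\mu(\alpha)^{-D-2}.$$
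The sum over $0<|\alpha|\le D$ is $\lesssim\gamma$. Taking $\gamma=\varepsilon^{1/4}$ gives the first claim.

Letting $\gamma\to0$ shows that $\inf_\alpha\mu(\alpha)^\tau|L_\alpha(I(w))|>0$ almost surely. For such $w$, we have $\varepsilon w\in\mathcal G_{\varepsilon\|w\|_s}$ for all small $\varepsilon$. Applying Theorem 1.2 for each integer $r$ gives the second claim. ∎

## 6. Instability

We prove Theorem 1.4 by contradiction. Let $\varkappa=1$, $r=6$ and $R=23$. Fix a large integer $s$ and a small $\varepsilon$. Assume that every smooth solution with $\|u(0)\|_s\le\varepsilon$ satisfies $\|u(t)\|_s\le1$ for $t\le\varepsilon^{-6}$, as long as it exists. Then all these solutions exist on $[0,\varepsilon^{-6}]$.

Put $a=F'(u)$. The characteristics $X(t,x)$ solve $\dot X=-a(t,X)$ with $X(0,x)=x$. We first show that the assumption limits their compression. We then construct a solution which violates this limit.

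### 6.1 Stability limits compression

**Lemma 6.1.** *If $u(0)$ is smooth and $\|u(0)\|_s\le\varepsilon/2$, then $\partial_xX\ge(\varepsilon^2/32)^{1/(2s+1)}$ for $t\le\varepsilon^{-6}$.*

*Proof.* Let $\phi$ be real and smooth with $\int\phi^2=1$. Let $u^n$ be the solution with datum
$$u(0)+\tfrac\varepsilon2\,\partial_x^{-s}\Big(\phi\cos nx-\int\phi\cos nx\Big).$$
We let $n\to\infty$ with $\varepsilon$ fixed. By assumption $\|u^n(t)\|_s\le1$. The $L^2$ energy estimate for $u^n-u$ and interpolation give $u^n\to u$ in $H^{s-1}$, uniformly on $[0,\varepsilon^{-6}]$.

Differentiating the equation $s$ times, we find that $p^n=\partial_x^s(u^n-u)$ satisfies
$$p^n_t=a^np^n_x+(s+1)a^n_xp^n+o(1)\quad\text{in }L^2,\qquad a^n=F'(u^n).$$
Let $X^n$ be the characteristics of $u^n$, so that $X^n\to X$ in $C^1$. Then $(\partial_xX^n)^{s+1}\,p^n\circ X^n$ is constant in time, up to $o(1)$ in $L^2$. Hence
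$$4\ge\lim_{n\to\infty}\|p^n(t)\|_{L^2}^2=\frac{\varepsilon^2}8\int(\partial_xX)^{-2s-1}\phi^2 .$$
Since $\phi$ is arbitrary, the lemma follows. ∎

### 6.2 Choice of the initial datum

Let $\alpha^*=(1,1,-3,0,\dots)$. Since $\frac12+\frac25=3\cdot\frac3{10}$, it is resonant, and $K(\alpha^*)=-6$. We have
$$\omega(1)=\tfrac52,\quad\omega(2)=\tfrac{16}5,\quad\omega(3)=\tfrac{39}{10},$$
$$b_{11}=\tfrac89,\quad b_{12}=\tfrac79,\quad b_{13}=1,\quad b_{22}=\tfrac{25}{18},\quad b_{23}=\tfrac{25}{11}.$$
These values give
$$L_{\alpha^*,1}=\tfrac{91}{90}>0,\qquad L_{\alpha^*,2}=-\tfrac{20}{99}<0 .$$

Put $D=5D_0(R)$ and $\ell=3D+10$. By the two signs, the hyperplane $L_{\alpha^*}(I)=0$ meets $(0,\infty)^\ell$.

Let $|\alpha|\le D$, with $\alpha$ not a multiple of $\alpha^*$. Apply Lemma 2.2(i) to the real combinations of $\alpha$ and $\alpha^*$. It shows that the vectors $(L_{\alpha,l})_{l\le\ell}$ and $(L_{\alpha^*,l})_{l\le\ell}$ are independent. So one of their $2\times2$ minors is a nonzero rational number with denominator $\lesssim\mu(\alpha)^C$. The measure argument of Section 5 then gives $I^*\in(0,\infty)^\ell$ on the hyperplane with
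$$|L_\alpha(I^*)|\gtrsim\mu(\alpha)^{-C}\quad\text{for all such }\alpha,$$
where the exponent $C$ depends only on $D$.

For $\sigma\in[-1,1]$, take the datum with real positive coefficients given by
$$u_1(0)^2=\varepsilon^2(I_1^*+\sigma\varepsilon^{3/8}),\qquad u_l(0)^2=\varepsilon^2I_l^*\quad(2\le l\le\ell),$$
and $u_l(0)=0$ for $l>\ell$. We scale $I^*$ by a constant depending on $s$ so that $\|u(0)\|_s\le\varepsilon/2$. Then
$$\Omega^0_{\alpha^*}=\tfrac{91}{90}\sigma\varepsilon^{19/8},\qquad|\Omega_\alpha^0|\succ\varepsilon^2\quad(|\alpha|\le D,\ \mu(\alpha)\le N,\ \alpha\notin\mathbb Z\alpha^*).\tag{6.1}$$
Since $K(\alpha^*)\neq0$, condition (3.3) holds and Proposition 3.2 applies.

### 6.3 Phase locking of the characteristics

Let $\rho=(1-u+u_{xx})^{1/3}$ and $\bar\rho=\int\rho$. By Proposition 3.2, $\|u\|_4\prec\varepsilon$. The perturbation changes (2.3) into
$$\rho_t-(a\rho)_x=-\tfrac13\rho^{-2}(4-\partial_{xx})\partial_xf'(u)-(f''(u)\rho)_x=-42\beta(u^5)_x+\mathcal O(\varepsilon^6).$$
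Define
$$Y(t,x)=x+\partial_x^{-1}(\rho/\bar\rho-1)=x+\mathcal O(\varepsilon).$$
Then $Y_x=\rho/\bar\rho$, and the previous identity gives
$$\frac d{dt}Y(t,X)=-\mathcal C(u)-42\beta\,u(t,X)^5+\mathcal O(\varepsilon^6),\qquad\mathcal C(u)=\frac1{\bar\rho}\int(1-u)\rho .\tag{6.2}$$
The functional $\mathcal C$ is translation invariant, and
$$\mathcal C(u)=1+\tfrac23\sum_{l>0}(1+l^2)I_l(u)+\mathcal O(\varepsilon^3).$$

Replace $\mathcal C$ by its Taylor polynomial of degree five, and $u$ by $V(\nu t)$. The error is $\mathcal O(\varepsilon^6)$. The result is a trigonometric polynomial in $\nu t$, whose harmonics satisfy $K(\alpha)=0$ and $|\alpha|\le D$. By Proposition 3.2(ii), it equals $1+c_0+\mathcal O(\varepsilon^{11/4})$.

Let $\bar{\mathcal C}$ be its mean, and let $\mathcal C_1(t)$ be the integral over $[0,t]$ of its oscillating part. By (6.1) and Proposition 3.2(iii), we have $\mathcal C_1\prec\varepsilon^{3/4}$ and
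$$\vartheta_\alpha:=\alpha\cdot\nu-K(\alpha)\bar{\mathcal C}=\Omega_\alpha^0+\mathcal O(\varepsilon^{5/2}).$$
The number $\vartheta_{\alpha^*}$ is continuous in $\sigma$. Since $19/8<5/2$, it has opposite signs at $\sigma=\pm1$. We fix $\sigma$ so that $\vartheta_{\alpha^*}=0$.

Put $\eta=Y(t,X)+\bar{\mathcal C}t+\mathcal C_1(t)$. By Proposition 3.2(i) and (ii),
$$u(t,X)=2\sum_{l\le\ell}u_l(0)\cos\big(\nu_lt+l(\eta-\bar{\mathcal C}t)\big)+\mathcal O(\varepsilon^{5/4}).$$
So (6.2) becomes
$$\dot\eta=\sum_{|\alpha|\le5}U_\alpha e^{i(\vartheta_\alpha t+K(\alpha)\eta)}+\mathcal O(\varepsilon^{21/4}),\qquad U_\alpha\lesssim\varepsilon^5 .$$
Here $U_0=0$, because five is odd, and
$$U_{\pm\alpha^*}=-840\,\beta\,u_1(0)\,u_2(0)\,u_3(0)^3 .$$
All the other harmonics have $|\vartheta_\alpha|\succ\varepsilon^2$. We remove them by setting
$$\tilde\eta=\eta-\sum_{\alpha\ne0,\pm\alpha^*}\frac{U_\alpha}{i\vartheta_\alpha}e^{i(\vartheta_\alpha t+K(\alpha)\eta)}=\eta+\mathcal O(\varepsilon^3).$$
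Since $\dot\eta\prec\varepsilon^5$, we arrive at
$$\dot{\tilde\eta}=\mathsf A\,\varepsilon^5\big(\cos6\tilde\eta+\mathcal O(\varepsilon^{1/4})\big),\tag{6.3}$$
where $\mathsf A$ is real and $1\lesssim|\mathsf A|\lesssim1$.

Let $\eta_*$ be an attracting zero of $\mathsf A\cos6\eta$, and let $x_\pm=\eta_*\pm\frac1{10}$. For the characteristics starting at $x_\pm$ we have $\tilde\eta(0)=x_\pm+\mathcal O(\varepsilon)$. By (6.3), both values of $\tilde\eta$ enter the $\varepsilon^{1/5}$-neighbourhood of $\eta_*$ in a time $\lesssim\varepsilon^{-5}|\log\varepsilon|$, and then stay there.

Now $X=\tilde\eta-\bar{\mathcal C}t-\mathcal C_1(t)+\mathcal O(\varepsilon)$, and the terms $\bar{\mathcal C}t+\mathcal C_1(t)$ are the same for both characteristics. At $t=\varepsilon^{-6}$ we therefore have
$$|X(t,x_+)-X(t,x_-)|\le3\varepsilon^{1/5}.$$
Thus $\partial_xX\le15\,\varepsilon^{1/5}$ at some point. For $s$ large and $\varepsilon$ small, this contradicts Lemma 6.1. Theorem 1.4 is proved. ∎
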